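\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb N}}
\newcommand{\ZP}{{\mathbb Z}_+}
\newcommand{\RP}{{\mathbb R}_+}
\DeclareMathOperator{\Exp}{\mathbb{E}}
\renewcommand{\Pr}{{\mathbb P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{{\mathrm e}}
\newcommand{\ud}{{\mathrm d}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cCs}{{\mathcal C}_s}
\newcommand{\io}{\ \text{i.o.}}

\title{Cutpoints of non-homogeneous random walks\\ by a first-entrance argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lo, Menshikov and Wade that an adapted process on the half-line with bounded increments, satisfying Lamperti's condition for transience, has infinitely many cutpoints. One supermartingale and a decomposition according to the first cut replace the second-moment method, and the upper bound on the drift in the original statement is no longer needed. The same decomposition proves their companion theorem on finitely many cutpoints without the Markov property, and locates the transition between the two behaviours.
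\end{abstract}

\section{Introduction and main results}
\label{sec:intro}

This paper concerns the cutpoints of processes on $\RP$ whose drift may vanish at infinity. Informally, a cutpoint is a visited point that has the whole past of the trajectory on its left and the whole future on its right. A transient process eventually leaves every bounded set, but its backward excursions may overlap so much that only finitely many cutpoints remain. The problem is to decide from the increment moments whether this happens.

For simple random walk on ${\mathbb Z}^d$, infinitely many cutpoints (in a related sense) were found by Erd\H os and Taylor~\cite{et} for $d \geq 5$, by Lawler~\cite{lawler} for $d \geq 4$, and by James and Peres~\cite{jp} for $d \geq 3$. James, Lyons and Peres~\cite{jlp} constructed a transient birth-and-death chain with only finitely many. Cs\'aki, F\"oldes and R\'ev\'esz~\cite{cfr} located the transition for such chains, and Tang and Wang~\cite{tw} did so for certain chains with jumps of size at most two. Lo, Menshikov and Wade~\cite{lmw} treated general adapted processes under moment conditions of the type introduced by Lamperti~\cite{lamp}. Our purpose is to give a simpler proof of their main theorem.

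Let $X = (X_n; n \in \ZP)$ be an $\RP$-valued process adapted to a filtration $(\cF_n; n \in \ZP)$, and write $\Delta_n := X_{n+1} - X_n$. We use the terminology of~\cite{cfr,lmw}.

\begin{definition}
(i) Call $x$ a \emph{cutpoint} if, for some $n$, we have $X_n = x$, $X_m \leq x$ for all $m<n$, and $X_m > x$ for all $m > n$. The cutpoint is \emph{strong} if, in addition, $X_m < x$ for all $m<n$.

(ii) Let $h>0$ and $k \in \ZP$. An $(h,k)$ \emph{cut interval} is an interval of length at least $h$ whose interior contains at least $k$ points of the trajectory, and contains no point of the trajectory that is not a strong cutpoint.
\end{definition}

Write $\cC$ and $\cCs$ for the sets of cutpoints and of strong cutpoints. We say that an inequality holds \emph{for large $X_n$} if there is a constant $x_0$ such that, for every $n \in \ZP$, it holds a.s.\ on $\{X_n \geq x_0\}$. The standing assumptions are as follows.
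\begin{description}
\item[(B)] For some constant $B \in (0,\infty)$, we have $|\Delta_n| \leq B$ a.s., for every $n$.
\item[(N)] Almost surely, $\limsup_{n \to \infty} X_n = \infty$.
\item[(V)] For some constant $v>0$, we have $\Exp(\Delta_n^2 \mid \cF_n) \geq v$ for large $X_n$.
\end{description}
The results are stated in terms of Lamperti's quantity
\[ L_n := 2 X_n \Exp(\Delta_n \mid \cF_n) - \Exp(\Delta_n^2 \mid \cF_n). \]

\begin{theorem}
\label{thm:main}
Assume {\rm (B)}, {\rm (N)} and {\rm (V)}, and that, for some $\alpha>0$,
\begin{equation}
\label{eq:lamperti}
L_n \geq \alpha \quad \text{for large } X_n .
\end{equation}
Then, for every $h>0$ and $k \in \ZP$, there are a.s.\ infinitely many disjoint $(h,k)$ cut intervals; in particular, $\#\cCs = \infty$ a.s. Furthermore, for some $c>0$ and all large enough $x$, we have $\Exp \#(\cCs \cap [0,x]) \geq c \log x$.
\end{theorem}

This contains Theorem~1.2 of~\cite{lmw}. The hypotheses there are phrased through functions with $\underline\mu_i(X_n) \leq \Exp(\Delta_n^i \mid \cF_n) \leq \bar\mu_i(X_n)$. They include $\liminf_{x \to \infty} \underline\mu_2(x) > 0$ and $\liminf_{x\to\infty} (2x \underline\mu_1(x) - \bar\mu_2(x)) > 0$, which give (V) and~\eqref{eq:lamperti}, respectively. Two further hypotheses of~\cite{lmw} are not required here: $\limsup_{x \to \infty} x \bar\mu_1(x) < \infty$, and, for the last assertion, $\Exp X_0 < \infty$.

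The proof in~\cite{lmw}, like those in~\cite{jp,cfr}, is a second-moment argument. It needs hitting probability estimates in both directions, a bound on the probability of cuts at two given levels, and a conditional form of the Kochen--Stone lemma. We need only a lower bound on the probability of escape. When the process first passes level $m$, we look for the lowest level $j$ at which a cut is still possible. With probability at least of order $(m-j+1)/m$ the process never comes back there, and then $j$ is the \emph{first} cut. The events that the first cut is at $j$ are disjoint, so no correlations have to be estimated, and a sum over $m$ shows that a cut occurs with probability bounded away from zero.

Several ingredients come from earlier work. The Lyapunov function $x^{-\gamma}$ is standard (see~\cite[Ch.~3]{mpw}), the events $A_j$ of Section~\ref{sec:main} are essentially those of~\cite[\S 5]{lmw}, and the concluding zero--one argument follows~\cite{jp,lmw}. First-entrance decompositions are classical, and conditioning on the \emph{last} cutpoint in a block was used in~\cite{jlp}, and then in~\cite{cfr,lmw}, to show that cutpoints are few. Closest in spirit is the work of Halberstam and Hutchcroft~\cite{hh}, building on~\cite{bgs}. They also avoid second moments, by comparing the expected number of cuts on a scale with its conditional expectation given that there is one. Their theorem is about countable Markov chains and times at which past and future are disjoint, and we do not use it.

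Our second result shows that the same decomposition also works in the critical window, where $L_n$ tends to zero.

\begin{theorem}
\label{thm:window}
Assume {\rm (B)}, {\rm (N)} and {\rm (V)}.
\begin{itemize}
\item[(a)] If, for some $\beta>1$ and $D<\infty$, we have $L_n \leq D (\log\log X_n)^{-\beta}$ for large $X_n$, then $\#\cC < \infty$ a.s.
\item[(b)] If, for some $d>0$, we have $L_n \geq d (\log \log X_n)^{-1}$ for large $X_n$, then, for every $h>0$ and $k \in \ZP$, there are a.s.\ infinitely many disjoint $(h,k)$ cut intervals.
\end{itemize}
\end{theorem}

Part~(a) contains Theorem~1.3 of~\cite{lmw}, where $X$ is a Markov chain satisfying some regularity conditions and $L_n \leq D/\log X_n$. Together, the two parts extend the phase transition of~\cite[Theorem~5.1]{cfr} to adapted processes, as asked for in~\cite[Problem~1.6]{lmw}.

Sections~\ref{sec:estimates} and~\ref{sec:main} contain the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:window} is needed only for Theorem~\ref{thm:window}. We quote nothing beyond basic martingale theory.

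\section{Hitting probability estimates}
\label{sec:estimates}

We need to know that the process can step to the right, and that it can escape. The first lemma is a version of~\cite[Lemma~4.1]{lmw}.

\begin{lemma}
\label{lem:step}
Assume {\rm (B)} and {\rm (V)}, and that $L_n \geq 0$ for large $X_n$. Then there is $\eps>0$ such that $\Pr(\Delta_n > \eps \mid \cF_n) \geq \eps$ for large $X_n$.
\end{lemma}

\begin{proof}
For $0 < \eps \leq B$ we have $2B^2 \mathbf{1}\{\Delta_n > \eps\} \geq (\Delta_n + B)(\Delta_n - \eps)$. For large $X_n$, the bound $L_n \geq 0$ forces $\Exp(\Delta_n \mid \cF_n) \geq 0$, so taking conditional expectations gives
\[ 2B^2 \, \Pr(\Delta_n > \eps \mid \cF_n) \geq v - B\eps . \]
The right-hand side is at least $2B^2 \eps$ if $\eps$ is small enough.
\end{proof}

For an a.s.\ finite stopping time $T$ and $x \in \RP$, define the escape event
\[ S(T,x) := \{ X_n > x \text{ for all } n \geq T \} . \]

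\begin{lemma}
\label{lem:escape}
Assume {\rm (B)} and~\eqref{eq:lamperti}. There are constants $\gamma>0$ and $x_1 < \infty$ such that, for all $x \geq x_1$ and all a.s.\ finite stopping times $T$,
\[ \Pr( S(T,x) \mid \cF_T) \geq \gamma \Bigl( 1 - \frac{x}{X_T} \Bigr) \quad \text{on } \{X_T > x\}. \]
\end{lemma}

\begin{proof}
Choose $\gamma \in (0,1)$ with $\gamma B^2 < \alpha$. By (B) and Taylor's formula, on $\{X_n \geq 2B\}$,
\[ \Exp( X_{n+1}^{-\gamma} - X_n^{-\gamma} \mid \cF_n) = -\frac{\gamma}{2} X_n^{-\gamma-2} \Bigl[ L_n - \gamma \Exp(\Delta_n^2 \mid \cF_n) + O(1/X_n) \Bigr], \]
with a non-random implicit constant. By~\eqref{eq:lamperti}, this is non-positive on $\{X_n \geq x_1\}$, for a suitable $x_1 \geq 2B$. Let $\tau := \min\{n \geq T : X_n \leq x\}$, where $\min \emptyset := \infty$. On $\{X_T > x\}$, the process $(X_{(T+n) \wedge \tau}^{-\gamma}; n \in \ZP)$ is a positive, bounded supermartingale, which reaches $[x^{-\gamma},\infty)$ if $\tau<\infty$. By optional stopping and the concavity of $t \mapsto t^\gamma$,
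\[ \Pr(\tau < \infty \mid \cF_T) \leq (x/X_T)^\gamma \leq 1 - \gamma (1 - x/X_T). \qedhere \]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: Infinitely many cutpoints}
\label{sec:main}

It is enough to treat $k \geq 1$. Dividing $X$ by a constant larger than $\max(h,kB)$ affects only the constants in the hypotheses, so we may also suppose that $h=1$ and $kB<1$. Take $\eps$, $\gamma$ and $x_1$ from Section~\ref{sec:estimates}, with $x_1 \geq 1$ so large that Lemma~\ref{lem:step} applies on $\{X_n \geq x_1\}$. Fix an integer $\ell \geq 2/\eps$. For $j \in \N$, set
\[ \eta_j := \min\{ n \in \ZP : X_n > j \}, \qquad T_j := \eta_j + \ell . \]
These stopping times are non-decreasing in $j$, and a.s.\ finite by (N). Define
\[ R_j := \{ \Delta_n > \eps \text{ for all } \eta_j \leq n < T_j \}, \qquad A_j := R_j \cap S(T_j, j+1). \]
Thus $A_j$ says that, on first passing $j$, the process makes a run of $\ell$ steps to the right and afterwards stays above $j+1$. By the choice of $\ell$, and $\ell$ applications of Lemma~\ref{lem:step},
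\begin{equation}
\label{eq:run}
X_{T_j} > j+2 \text{ on } R_j, \qquad \text{and} \qquad \Pr(R_j \mid \cF_{\eta_j}) \geq \eps^\ell \text{ for } j \geq x_1 .
\end{equation}

\begin{lemma}
\label{lem:cut}
On $A_j \cap \{X_0 \leq j\}$, the interval $(j,j+1)$ is a $(1,k)$ cut interval.
\end{lemma}

\begin{proof}
The trajectory is at most $j$ before time $\eta_j$, increases strictly from time $\eta_j$ to time $T_j$, and exceeds $j+1$ from time $T_j$ on. So each of its points in $(j,j+1)$ is a strong cutpoint. Since $X_0 \leq j$, (B) gives $X_{\eta_j + i} \leq j + kB < j+1$ for $0 \leq i < k$. These $k$ times therefore precede $T_j$, and they give $k$ distinct points of $(j,j+1)$.
\end{proof}

The next inequality is the main step.

\begin{lemma}
\label{lem:first}
Let $m \geq a \geq x_1$ be integers, let $F \in \cF_{\eta_a}$, and let $J := \min\{ j \geq a : A_j \text{ occurs}\}$. Then
\begin{equation}
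\label{eq:first}
\sum_{j=a}^m \frac{\Pr(F \cap \{J=j\})}{m-j+1} \geq \frac{\gamma \eps^\ell \, \Pr(F)}{m+2} .
\end{equation}
\end{lemma}

\begin{proof}
Call $j \in \{a,\ldots,m\}$ \emph{alive} if $R_j$ occurs and $X_n > j+1$ for all $T_j \leq n \leq T_m$. Let $G_j \in \cF_{T_m}$ be the event that $F \cap R_m$ occurs and $j$ is the lowest level that is alive. On $R_m$, level $m$ is alive, so $G_a, \ldots, G_m$ partition $F \cap R_m$. Hence, by~\eqref{eq:run},
\begin{equation}
\label{eq:partition}
\sum_{j=a}^m \Pr(G_j) \geq \eps^\ell \, \Pr(F).
\end{equation}
On $G_j$, none of $A_a, \ldots, A_{j-1}$ occurs, because the corresponding levels are not alive. If $S(T_m,j+1)$ occurs as well, then so does $A_j$. That is,
\begin{equation}
\label{eq:inclusion}
G_j \cap S(T_m, j+1) \subseteq F \cap \{J=j\}.
\end{equation}
Since $X_{T_m} > m+2$ on $G_j$, Lemma~\ref{lem:escape} now gives
\[ \Pr(F \cap \{J=j\}) \geq \gamma \, \frac{m-j+1}{m+2} \, \Pr(G_j). \]
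Divide by $m-j+1$, sum over $j$, and use~\eqref{eq:partition}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\delta := \gamma \eps^\ell$. Summing~\eqref{eq:first} over $a \leq m \leq M$ and exchanging the sums, we obtain
\[ \Pr(F \cap \{J<\infty\}) \sum_{i=1}^{M} \frac{1}{i} \geq \delta \, \Pr(F) \sum_{m=a}^M \frac{1}{m+2} . \]
Both sums are asymptotic to $\log M$ as $M \to \infty$. Therefore
\begin{equation}
\label{eq:uniform}
\Pr \Bigl( F \cap \bigcup_{j \geq a} A_j \Bigr) \geq \delta \, \Pr(F), \quad \text{for all large } a \text{ and all } F \in \cF_{\eta_a}.
\end{equation}
Given $n \in \ZP$ and $H \in \cF_n$, take $F = H \cap \{\eta_a \geq n\}$ in~\eqref{eq:uniform} and let $a \to \infty$. Since $\eta_a \to \infty$, we get $\Pr(H \cap \{A_j \io\}) \geq \delta \, \Pr(H)$. In other words, $\Pr(A_j \io \mid \cF_n) \geq \delta$ a.s., for every $n$. L\'evy's zero--one law states that $\Pr(E \mid \cF_n) \to \mathbf{1}_E$ a.s., for any $E \in \sigma(\bigcup_n \cF_n)$; see~\cite[Theorem~5.5.8]{durrett}. It follows that $\Pr(A_j \io) = 1$. By Lemma~\ref{lem:cut}, infinitely many of the disjoint intervals $(j,j+1)$ are then $(1,k)$ cut intervals.

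For the last assertion, take $a=m=j$ and $F = \{X_0 \leq j\}$ in~\eqref{eq:first}. With Lemma~\ref{lem:cut}, this gives
\[ \Exp \#(\cCs \cap [0,x]) \geq \sum_{x_1 \leq j \leq x-1} \Pr(A_j \cap \{X_0 \leq j\}) \geq \delta \sum_{x_1 \leq j \leq x-1} \frac{\Pr(X_0 \leq j)}{j+2} . \]
The last sum is asymptotic to $\log x$, because $\Pr(X_0 \leq j) \to 1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:window}: The critical window}
\label{sec:window}

Rescaling $X$ again affects only the constants in the hypotheses, so we keep the normalization $h=1$, $k \geq 1$, $kB<1$, and the notation $\eta_j$. Take $\beta$ as given in part~(a), and $\beta = 1$ in part~(b). For $\lambda>0$ and $x \geq 3$, set
\[ \rho(x) := (\log\log x)^{-\beta}, \qquad \phi(x) := \lambda \int_3^x \frac{\rho(u)}{u} \, \ud u, \qquad f(x) := \re^{-\phi(x)} . \]
The function $f$ decreases to $0$. For $\lambda=1$ it appears in the proof of~\cite[Theorem~5.1]{cfr}.

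\begin{lemma}
\label{lem:window}
In each part of Theorem~\ref{thm:window} one can choose $\lambda$ so that, for all large enough $x$ and all a.s.\ finite stopping times $T$, on $\{X_T > x\}$,
\begin{align}
\Pr(S(T,x) \mid \cF_T) &\leq \phi(X_T) - \phi(x-1) && \text{in part (a)}; \label{eq:upper} \\
\Pr(S(T,x) \mid \cF_T) &\geq 1 - \re^{\phi(x) - \phi(X_T)} && \text{in part (b)}. \label{eq:lower}
\end{align}
\end{lemma}

\begin{proof}
We have $f' = -\lambda \rho f/x$ and $f'' = \lambda \rho f x^{-2} (1 + \lambda \rho - x\rho'/\rho)$, where
\[ \frac{x\rho'(x)}{\rho(x)} = -\frac{\beta}{\log x \, \log\log x} = o(\rho(x)). \]
Moving the argument by at most $B$ multiplies each of $x$, $\rho$ and $f$ by $1+O(1/x)$, and $1/x = o(\rho(x))$. So Taylor's formula gives, with a non-random bound on the error term,
\[ \Exp( f(X_{n+1}) - f(X_n) \mid \cF_n) = - \frac{\lambda \rho(X_n) f(X_n)}{2X_n^2} \Bigl[ L_n - \lambda \rho(X_n) \Exp(\Delta_n^2 \mid \cF_n) + o(\rho(X_n)) \Bigr] . \]
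Let $\tau := \min\{n \geq T : X_n \leq x\}$, and consider the bounded process $Y_n := f(X_{(T+n)\wedge \tau})$ on $\{X_T > x\}$, with $x$ large.

In part~(a), choose $\lambda > D/v$, which makes $Y$ a submartingale. Its limit is at most $f(x-1)$ if $\tau<\infty$, by (B), and is $0$ otherwise, by (N). Hence $f(X_T) \leq f(x-1) \Pr(\tau<\infty \mid \cF_T)$, and~\eqref{eq:upper} follows from $1-\re^{-s} \leq s$.

In part~(b), choose $\lambda < d/B^2$, which makes $Y$ a supermartingale. Then $f(X_T) \geq f(x) \Pr(\tau<\infty \mid \cF_T)$, and this is~\eqref{eq:lower}.
\end{proof}

Below, $a$ is a large integer, and $c$ and $C$ are positive, finite constants that do not depend on $a$, $j$ or $m$.

\begin{proof}[Proof of Theorem~\ref{thm:window}(a)]
Let $A'_j := S(\eta_j, j-1)$. A cutpoint in $[j-1,j)$ is visited for the last time before $\eta_j$, and its existence implies $A'_j$. In particular, each such interval contains only finitely many cutpoints, and it suffices to show that $\Pr(A'_j \io) = 0$.

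Let $F := \{X_0 \leq a\}$ and $J' := \min\{j \geq a : A'_j \text{ occurs}\}$, and fix $m \geq a$. This time, call $j \in \{a,\ldots,m\}$ alive if $X_n > j-1$ for all $\eta_j \leq n \leq \eta_m$. Let $G'_j \in \cF_{\eta_m}$ be the event that $F$ occurs and $j$ is the lowest level that is alive. If $J'=j$, then $j$ is alive and $S(\eta_m,j-1)$ occurs. Moreover, no lower level $i$ is alive, since otherwise $A'_i$ would occur. So
\[ F \cap \{J'=j\} \subseteq G'_j \cap S(\eta_m,j-1). \]
On $F$ we have $m < X_{\eta_m} \leq m+1$. Thus, by~\eqref{eq:upper} and because $\phi'$ is decreasing,
\[ \Pr(F \cap \{J'=j\}) \leq \bigl( \phi(m+1) - \phi(j-2) \bigr) \Pr(G'_j) \leq C (m-j+1) \frac{\rho(j)}{j} \, \Pr(G'_j). \]
The events $G'_j$ are disjoint, so we obtain a counterpart to~\eqref{eq:first}:
\begin{equation}
\label{eq:reverse}
\sum_{j=a}^m \frac{j}{\rho(j)} \cdot \frac{\Pr(F \cap \{J'=j\})}{m-j+1} \leq C .
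\end{equation}
The weights $w_m := \rho(m)/(m \log m)$ are decreasing, and they are summable because $\beta>1$. They satisfy
\[ \sum_{m=j}^{\infty} \frac{w_m}{m-j+1} \geq w_{2j} \log j \geq \frac{c \rho(j)}{j} . \]
Multiplying~\eqref{eq:reverse} by $w_m$ and summing over $m \geq a$ therefore gives
\[ \Pr(A'_j \io) \leq \Pr(X_0 > a) + \Pr(F \cap \{J'<\infty\}) \leq \Pr(X_0>a) + \frac{C}{c} \sum_{m \geq a} w_m , \]
and the right-hand side tends to $0$ as $a \to \infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}(b)]
Lemma~\ref{lem:step} still applies, so we may define $A_j$, $F$ and $J$ as in Section~\ref{sec:main}, and Lemma~\ref{lem:cut}, \eqref{eq:partition} and~\eqref{eq:inclusion} remain valid. It suffices to prove~\eqref{eq:uniform} for some $\delta>0$, since the argument that follows it is unchanged.

Write $s_{j,m} := \phi(m+2) - \phi(j+1)$. By~\eqref{eq:inclusion} and~\eqref{eq:lower}, we have $\Pr(F \cap \{J=j\}) \geq (1-\re^{-s_{j,m}}) \Pr(G_j)$. Hence, by~\eqref{eq:partition},
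\begin{equation}
\label{eq:first-window}
\sum_{j=a}^m \Pr(F \cap \{J=j\}) \Bigl( 1 + \frac{1}{\re^{s_{j,m}} - 1} \Bigr) \geq \eps^\ell \, \Pr(F).
\end{equation}
Now take $w_m := s_{m,m}/\log m$. Since $s_{m,m} \sim \lambda/(m \log\log m)$, the sums $W_M := \sum_{m=a}^M w_m$ tend to infinity. For $m>j$ we have $s_{m,m} = s_{j,m} - s_{j,m-1}$. Bounding the term $m=j$ by means of $s \leq \re^s-1$, and comparing the other terms with an integral, we get
\[ \sum_{m=j}^\infty \frac{w_m}{\re^{s_{j,m}} - 1} \leq \frac{1}{\log j} \Bigl( 1 + \int_{s_{j,j}}^\infty \frac{\ud s}{\re^s-1} \Bigr) = \frac{1 - \log(1-\re^{-s_{j,j}})}{\log j} \leq C . \]
Multiplying~\eqref{eq:first-window} by $w_m$ and summing over $a \leq m \leq M$ gives
\[ (W_M + C) \, \Pr(F \cap \{J<\infty\}) \geq W_M \, \eps^\ell \, \Pr(F). \]
Letting $M \to \infty$ yields~\eqref{eq:uniform} with $\delta = \eps^\ell$.
\end{proof}

\begin{thebibliography}{99}

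\bibitem{bgs} I.~Benjamini, O.~Gurel-Gurevich and O.~Schramm, Cutpoints and resistance of random walk paths. \emph{Ann. Probab.} \textbf{39} (2011) 1122--1136.

\bibitem{cfr} E.~Cs\'aki, A.~F\"oldes and P.~R\'ev\'esz, On the number of cutpoints of the transient nearest neighbor random walk on the line. \emph{J. Theoret. Probab.} \textbf{23} (2010) 624--638.

\bibitem{durrett} R.~Durrett, \emph{Probability: Theory and Examples}, 4th ed. Cambridge University Press, Cambridge, 2010.

\bibitem{et} P.~Erd\H os and S.J.~Taylor, Some intersection properties of random walk paths. \emph{Acta Math. Acad. Sci. Hungar.} \textbf{11} (1960) 231--248.

\bibitem{hh} N.~Halberstam and T.~Hutchcroft, Most transient random walks have infinitely many cut times. \emph{Ann. Probab.} \textbf{51} (2023) 1932--1962.

\bibitem{jlp} N.~James, R.~Lyons and Y.~Peres, A transient Markov chain with finitely many cutpoints. In \emph{Probability and Statistics: Essays in Honor of David A.~Freedman}, IMS Collections \textbf{2} (2008) 24--29.

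\bibitem{jp} N.~James and Y.~Peres, Cutpoints and exchangeable events for random walks. \emph{Teor. Veroyatnost. i Primenen.} \textbf{41} (1996) 854--868.

\bibitem{lamp} J.~Lamperti, Criteria for the recurrence or transience of stochastic process.~I. \emph{J. Math. Anal. Appl.} \textbf{1} (1960) 314--330.

\bibitem{lawler} G.F.~Lawler, \emph{Intersections of Random Walks}. Birkh\"auser, Boston, 1991.

\bibitem{lmw} C.H.~Lo, M.V.~Menshikov and A.R.~Wade, Cutpoints of non-homogeneous random walks. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} \textbf{19} (2022) 493--510; arXiv:2003.01684.

\bibitem{mpw} M.~Menshikov, S.~Popov and A.~Wade, \emph{Non-homogeneous Random Walks}. Cambridge University Press, Cambridge, 2016.

\bibitem{tw} L.~Tang and H.-M.~Wang, Cutpoints of (1,2) and (2,1) random walks on the lattice of positive half line. arXiv:2206.09402 (2022).

\end{thebibliography}

\end{document}
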